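# Deleting stars: a short proof of the threshold bias of the budget triangle game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lüderssen, Nießen and Rathke proved that the Maker–Breaker triangle game on $K_n$ has threshold bias exactly $\lceil\sqrt{2n-2}-3/2\rceil$ when Breaker may save unused moves. We give a short proof in which both bounds come from the cost of blocking a single star. Breaker deletes stars from Maker's graph as they appear, and one count shows that he can afford to do so. We also give a short proof of their theorem on the threat-avoiding version of the game, and reduce its additive error from 3 to 1.

## 1. Introduction

In the *$(1:q)$ budget triangle game*, Maker and Breaker alternately claim free (that is, unclaimed) edges of $K_n$, with Maker starting. Write $M$ and $B$ for their graphs. Maker claims one edge per turn. Breaker claims any number of edges, provided that
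$$e(B)\le q\,e(M)$$
at the end of his turn. Maker wins if she claims a triangle. Breaker wins if the free edges run out without this happening.

A *threat* is a free edge whose ends have a common neighbour in $M$. The *threat-avoiding* game has the additional rule that Breaker may claim at most $q$ threats per turn. Let $q^b(n)$ and $q^t(n)$ be the least integers $q\ge0$ for which Breaker wins the budget game and the threat-avoiding game, respectively.

### Previous results

In the classical triangle game, Breaker claims $q$ edges per turn and cannot save moves. Chvátal and Erdős [2] showed that its threshold bias lies between $(\sqrt2-o(1))\sqrt n$ and $\lceil2\sqrt n\rceil$. Balogh and Samotij [1] improved the upper bound, and Glazik and Srivastav [3] improved it further to $(\sqrt{8/3}+o(1))\sqrt n$.

Lüderssen, Nießen and Rathke [4] introduced the two budget games. Their main theorem is the following.

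**Theorem 1** ([4, Theorem 1.3]). *For every $n\ge3$, Breaker wins the $(1:q)$ budget triangle game if and only if $n-1\le\binom{q+2}{2}$. That is,*
$$q^b(n)=\Big\lceil\sqrt{2n-2}-\tfrac32\Big\rceil .$$

The two forms agree: the condition reads $2n-2\le(q+\frac32)^2-\frac14$, and since both sides are integers, dropping the $\frac14$ does not change it.

By a much longer argument, they also proved that $q^b(n)\le q^t(n)\le\lceil\sqrt{2n}\rceil+1$ [4, Theorem 1.5]. This determines $q^t(n)$ up to an additive error of 3. I know of no other proof of either result.

### What is new

Section 2 gives a simpler proof of Theorem 1. Maker's strategy is that of Chvátal and Erdős. The idea of claiming all threats, and all free edges at a vertex of degree $q+1$, comes from [4]. The new step is that Breaker then *deletes* this vertex and measures degrees in the remaining graph. This splits Maker's graph into edge-disjoint stars and a remainder of small maximum degree, and each piece pays for itself. The vertex accounts and payment invariants of [4] are no longer needed.

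Section 3 gives a short proof of the threat-avoiding theorem, with a better bound.

**Theorem 2.** *If $n\ge3$ and $2n\le(q+1)^2$, then Breaker wins the $(1:q)$ threat-avoiding game. Consequently,*
$$q^b(n)\le q^t(n)\le\big\lceil\sqrt{2n}\big\rceil-1\le q^b(n)+1 .$$

Neither proof uses an outside result, and Section 2 does not depend on Section 3.

## 2. Proof of Theorem 1

The *fence* of a star in $K_n$ is the set of edges that join two of its leaves, or join its centre to a vertex outside the star. If the star has $\ell$ edges, its fence has $f(\ell)=\binom\ell2+n-1-\ell$ edges. Expanding both sides shows that
$$f(\ell)-q\ell\;=\;n-1-\binom{q+2}{2}+\frac{(\ell-q-1)(\ell-q-2)}{2}. \tag{1}$$
The last term is nonnegative for every integer $\ell$, and it vanishes at $\ell=q+1$.

**Maker wins if $n-1>\binom{q+2}2$.** She claims edges at a fixed vertex until, after some turn of Breaker, none is free. Her graph is then a star with some number $\ell$ of edges. By (1), $e(B)\le q\ell<f(\ell)$, so some edge of its fence is free. This edge must join two leaves, and she claims it and wins.

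**Breaker wins if $n-1\le\binom{q+2}2$.** Now (1) gives $f(q+1)\le q(q+1)$. Breaker keeps a set $U$ of vertices, initially all of them. In each turn he does the following.

> Claim all threats. Then, if some vertex has degree $q+1$ in $M[U]$, choose one such vertex, claim all free edges at it, and delete it from $U$.

Since he leaves no threat, Maker never completes a triangle. It remains to check that $e(B)\le q\,e(M)$ after each of his turns.

Each deletion removes a star with $q+1$ edges from $M[U]$; call it a *deleted star*. All free edges lie inside $U$, so Maker always plays inside $U$. Hence, after $t$ deletions,
$$e(M)=t(q+1)+e(M[U]).$$
After Breaker's turn, every degree $d_U(w)$ in $M[U]$ is at most $q$. Indeed, only the ends of Maker's latest edge can reach degree $q+1$, and deleting either end removes that edge.

*Every Breaker edge $xy$ lies in the fence of a deleted star or joins the ends of a two-edge path in $M[U]$.* If $x$ or $y$ has been deleted, then $xy$ lies in the fence of that vertex's star. Otherwise $xy$ was claimed as a threat, so $x$ and $y$ have a common neighbour $w$ in $M$. Either $w\in U$, or $x$ and $y$ are leaves of the star deleted with $w$.

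Therefore
$$e(B)\;\le\;t\,f(q+1)+\sum_{w\in U}\binom{d_U(w)}2\;\le\;t\,q(q+1)+\frac q2\sum_{w\in U}d_U(w)\;=\;q\,e(M).\qquad\blacksquare$$

**Comparison with the earlier proof.** In [4], degrees are measured in all of $M$, so the stars at two closed vertices may share an edge. That proof splits the income from each Maker edge between accounts at its two ends, and charges threat edges and closing edges by different rules. It then establishes two invariants for these accounts, one of them by checking each type of move. Finally, the upper and lower bounds lead to different square roots, which a separate lemma reconciles.

With deletion, the stars are edge-disjoint and no income has to be split. Both bounds are read off from (1): Breaker wins exactly when he can afford the fence of one star with $q+1$ edges.

## 3. Proof of Theorem 2

The proof in [4] uses a five-step strategy, four types of Breaker edges, and a payment function supported by five observations and three lemmas. We keep two of its ideas. Breaker claims all edges between vertices of high degree, and the edges that Maker claimed while degrees were still low play a special role. Our strategy is a single rule, and we check the budget by summing degrees, without distinguishing types of Breaker edges in the sum.

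### The strategy

Put $k=(q+1)/2$, which need not be an integer. The hypothesis says that $n\le2k^2$. Let $N(v)$ and $d(v)$ denote the neighbourhood and degree of $v$ in $M$. Call $v$ *low* if $d(v)<k$, and *high* otherwise.

A Maker edge is *early* if both its ends were low just after it was claimed. Let $A(v)$ be the set of vertices joined to $v$ by early edges, and let $a(v)=|A(v)|$. Considering the last early edge at $v$ shows that $a(v)<k$ for every $v$. Define
$$c(v)=\begin{cases}a(v)&\text{if $v$ is low,}\\ d(v)&\text{if $v$ is high.}\end{cases}$$
Then $c(v)\le d(v)$, and $c(v)$ never decreases during the game. Breaker's rule is:

> Claim every free edge $uv$ that is a threat or satisfies $c(u)+c(v)\ge2k$.

Under this rule Maker never completes a triangle. After Breaker's turn, no free edge joins two high vertices. Also $d(v)\le2k$ at all times, since all free edges at $v$ are claimed once $d(v)=2k$. We must show that the rule respects both restrictions on Breaker.

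### There are at most $q$ threats per turn

Suppose Maker claims $uv$, and evaluate all quantities just before her move. There were no threats then. So every threat after her move is a free edge $vw$ with $w\in N(u)$, or a free edge $uw$ with $w\in N(v)$.

If $u$ and $v$ are both low, there are at most $d(u)+d(v)<2k$ threats. Otherwise we may assume that $u$ is high and $v$ is low. If $w\in N(v)$ and $uw$ is free, then $w$ is low, so $vw$ is early. The number of threats is therefore at most $d(u)+a(v)=c(u)+c(v)$, which is less than $2k$ because $uv$ was free. In both cases there are at most $2k-1=q$ threats.

### The budget suffices

Fix the position after one of Breaker's turns, and define the *excess* of a vertex by
$$x(v)=\deg_{M\cup B}(v)-2k\,d(v).$$
Since $\sum_v x(v)=2\big(e(B)-q\,e(M)\big)$, we need to show that the total excess is at most zero.

We use two bounds. First, $\deg_{M\cup B}(v)\le n\le2k^2$, so every vertex satisfies
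$$x(v)\le2k\,(k-d(v)). \tag{2}$$
Second, let $v$ be low, and let $p(v)$ be the number of vertices $u$ with $d(u)\ge2k-a(v)$. Since $c$ never decreases, each neighbour of $v$ in $M\cup B$ is counted by $p(v)$ or lies at distance one or two from $v$ in $M$. There are at most $\sum_{w\in N(v)}d(w)$ vertices of the latter kind. As $d(w)\le2k$ and $A(v)\subseteq N(v)$, we obtain
$$x(v)\le p(v)-\sum_{w\in A(v)}(2k-d(w)). \tag{3}$$

Let $\rho\ge0$ be the least real number such that at most $n/2$ vertices have $d(u)>k+\rho$. (On a first reading, one may take $\rho=0$, as happens whenever at most half the vertices are high.) Put
$$s(u)=\max\{d(u)-k-\rho,\,0\},\qquad S=\sum_u s(u),\qquad h=|\{u:s(u)>0\}|.$$
Then $s(u)\le k$ and $h\le n/2\le k^2$. Let $L$ be the set of low vertices, and note that $|L|+h\le n\le 2k^2$.

*High vertices.* We claim that
$$\sum_{u\notin L}x(u)\le-2k\,(S+\rho|L|). \tag{4}$$
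If $\rho=0$, this is immediate from (2). If $\rho>0$, then by minimality more than $n/2$ vertices have $d(u)\ge k+\rho$. These vertices are high, so there are more than $|L|$ of them, and each has $d(u)-k=s(u)+\rho$. Again (4) follows from (2).

*Low vertices.* We claim that every $v\in L$ satisfies
$$x(v)\le\frac Sk+\frac h{k^2}\sum_{w\in A(v)}s(w)+2k\rho. \tag{5}$$
Write $a=a(v)$. If $a\ge k-\rho$, then (2) already gives $x(v)\le2k\rho$. Otherwise every vertex $u$ counted by $p(v)$ has $s(u)\ge k-a-\rho>0$. Thus $p(v)\le h$ and $(k-a-\rho)\,p(v)\le S$, which together give
$$k\,p(v)\le S+h(a+\rho).$$
Also, for every vertex $w$,
$$2k-d(w)\;\ge\;k-s(w)-\rho\;\ge\;\frac h{k^2}\,(k-s(w))-\rho.$$
Substitute these two bounds into (3). The terms $ha/k$ cancel, leaving
$$x(v)\le\frac Sk+\frac h{k^2}\sum_{w\in A(v)}s(w)+\Big(\frac hk+a\Big)\rho.$$
Since $h/k+a\le2k$, this proves (5).

Finally, each vertex $w$ belongs to $A(v)$ for exactly $a(w)<k$ vertices $v$. Summing (5) over $L$ gives
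$$\sum_{v\in L}x(v)\;\le\;\frac{|L|+h}{k}\,S+2k\rho|L|\;\le\;2k\,(S+\rho|L|).$$
Together with (4), this shows that the total excess is at most zero. So Breaker's strategy is legal, and he wins.

### The bounds on $q^t(n)$

We have shown that $q^t(n)\le\lceil\sqrt{2n}\rceil-1$. The bound $q^t(n)\ge q^b(n)$ holds because the additional rule only restricts Breaker. For $q=q^b(n)$, Theorem 1 gives
$$2n\le(q+1)(q+2)+2\le(q+2)^2,$$
so $\lceil\sqrt{2n}\rceil-1\le q^b(n)+1$. $\blacksquare$

**Remark.** Theorems 1 and 2 give $q^t(n)=q^b(n)=q$ whenever $\binom{q+1}2+2\le n\le(q+1)^2/2$. This determines $q^t(n)$ exactly for a set of integers $n$ of density $1/2$. For the remaining $n$, we leave open whether $q^t(n)$ equals $q^b(n)$ or $q^b(n)+1$.
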